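\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{TM}{The Thue--Mahler Theorem}
\newtheorem*{Baker}{Baker's Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cF}{\mathcal F}

\title{Primitive prime factors of dynamical differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x_0,x_1,\dots$ be an infinite orbit of a rational number under a map $\phi(t)\in\Q(t)$ of degree at least $2$. Faber and Granville proved that, for fixed $\Delta$ and with explicit exceptions, the numerator of $x_{n+\Delta}-x_n$ has a primitive, and even a doubly primitive, prime factor for all large $n$. We give short proofs of both results. The exceptions to the first are found by counting the zeros of $\phi^{(\Delta)}(t)-t$ on the projective line, and all of the arithmetic takes place in $\Z$.
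\end{abstract}

\maketitle

\section{Introduction}

A prime is a \emph{primitive prime factor} of a term in a sequence of integers if it divides that term and none before it. For example, iterating $t\mapsto t+1/t$ from $x_0=1$ gives $1,\,2,\,\frac52,\,\frac{29}{10},\,\frac{941}{290},\dots$. The differences $x_{n+1}-x_n$ have numerators $1,1,2,10,290,\dots$, in which the primitive prime factors $2,5,29,\dots$ appear in turn.

Faber and Granville \cite{FG} showed that nearly every rational function behaves in this way. Let $\cF_1$ consist of the maps in $\Q(t)$ that are conjugate, by an affine change of variable $t\mapsto\lambda t+\mu$ with $\lambda,\mu\in\C$, to
\[
\psi(t)=\frac{t^2}{t+1}\qquad\text{or}\qquad\psi(t)=\frac{t^2}{2t+1}.
\]
A difference with a term equal to $\infty$ is read as $1/0$. Their main theorem is the following.

\begin{theorem}
Let $\phi(t)\in\Q(t)$ have degree $d\ge2$, let $x_0\in\Q$, and assume that the sequence given by $x_{n+1}=\phi(x_n)$ is not eventually periodic. Fix $\Delta\ge1$.
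\begin{enumerate}
\item[(i)] If $\Delta\ge2$ or $\phi\notin\cF_1$, then for all large $n$ the numerator of $x_{n+\Delta}-x_n$ has a primitive prime factor.
\item[(ii)] If $\phi\in\cF_1$, then the set of primes dividing the numerator of $x_{n+1}-x_n$ is the same for all large $n$, and for all $n\ge0$ when $\lambda=\pm1$. For all large $n$, some primitive prime factor of the denominator of $x_n$ divides the denominator of $x_{n+1}$ too.
\end{enumerate}
\end{theorem}

In \cite{FG} the set of primes in (ii) is said to be the same for all $n$, whatever $\lambda$ is. This needs the small correction made above: for $\phi(t)=4t^2/(4t+1)$ and $x_0=\frac12$ the differences begin $-\frac16,-\frac17,-\frac4{37}$.

A prime dividing the numerator of $x_{n+\Delta}-x_n$ is \emph{doubly primitive} if it divides the numerator of $x_{N+D}-x_N$ (where $N\ge0$, $D\ge1$) only when $N\ge n$ and $D\ge\Delta$. Let $\cF_2$ consist of the maps of degree $2$, $3$ or $4$ with no point of exact period $2$, together with the M\"obius conjugates of $1/t^2$. Let $\cF_3$ consist of the maps of degree $2$ with no point of exact period $3$, and let $\cF_\Delta$ be empty for $\Delta\ge4$. The second theorem of \cite{FG} reads as follows.

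\begin{theorem}
Let $\phi$ and $\{x_n\}$ be as in Theorem~1, and fix $M\ge1$. For all but finitely many of the pairs $(\Delta,n)$ with $1\le\Delta\le M$, $n\ge0$ and $\phi\notin\cF_\Delta$, the numerator of $x_{n+\Delta}-x_n$ has a doubly primitive prime factor.
\end{theorem}

We deduce both theorems from one statement. Call a point of $\PP=\C\cup\{\infty\}$ \emph{totally branched} if it has only one preimage under $\phi$. Congruences modulo $p$ are taken in $\PP(\mathbb F_p)$.

\begin{proposition}
Let $\phi$ and $\{x_n\}$ be as in Theorem~1. Suppose that $\beta\in\PP$ has exact period $q$ and is not totally branched. Then there are distinct primes $p_n$, defined for all large $n$, with these properties:
\begin{enumerate}
\item[(a)] for $N\ge0$ and $D\ge1$, we have $x_{N+D}\equiv x_N\pmod{p_n}$ if and only if $N\ge n$ and $q\mid D$;
\item[(b)] if $\rho(t)\in\Q(t)$ vanishes at $\beta$, then $p_n$ divides the numerator of $\rho(x_n)$ for all large $n$.
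\end{enumerate}
\end{proposition}

Here is how Theorem~1 follows. We have $x_{n+\Delta}-x_n=\delta(x_n)$, where $\delta(t)=\phi^{(\Delta)}(t)-t$ and $\phi^{(\Delta)}$ is the $\Delta$th iterate. So we only need a zero $\beta$ of $\delta$ that is not totally branched, and \emph{a zero at $\infty$ is as good as any other}. In the opening example $\delta(t)=1/t$ and $\beta=\infty$. Since $0\mapsto\infty\mapsto\infty$, a prime dividing the numerator of $x_{n-1}$ is one modulo which the sequence becomes constant exactly at step $n$. In general there are at most two totally branched zeros and they are simple, whereas $\deg\delta\ge d^\Delta-1$. This settles every case with $d^\Delta\ge4$ at once, and what remains leads directly to $\cF_1$.

The mechanism behind Proposition~1 is that of \cite{FG}: one takes a non-periodic preimage of $\beta$ and applies the Thue--Mahler theorem to its own iterated preimages. The latter device goes back to Silverman \cite{Si}. Ingram and Silverman \cite[Thm.~7]{IS} had obtained primitive prime factors of $x_n-\beta$ by way of Roth's theorem, and \cite{Gr} gives an elementary account for integer polynomials.

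What is simpler here is the rest of the argument. The proof of Theorem~1 in \cite{FG} works in rings of $S$-integers of number fields and seeks a \emph{finite} periodic point. It therefore has to follow the multiplicity of $\infty$ under iteration, classify a larger set of exceptions that contains maps of every degree, and then recover most of those maps by separate calculations. The proof of Theorem~2 there rests on a second primitive divisor theorem and on a classification into six cases, which uses the $abc$-theorem for polynomials, the attraction of critical points by parabolic fixed points, and explicit elimination. We need none of these steps. A resultant replaces the number fields, the degree count above replaces the first classification, and a single valuation estimate makes the second unnecessary. We quote two results, both also quoted in \cite{FG}. One is the Thue--Mahler theorem, which we need only over $\Q$. The other, used only for Theorem~2, is I.~N.~Baker's theorem on the existence of cycles.

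Sections~2 and~3 contain two elementary lemmas, and Proposition~1 is proved in \S4. We count the zeros of $\delta$ in \S5 and prove Theorem~1 in \S6. Theorem~2 is treated in \S7 and \S8.

\section{Notation and resultants}

Throughout, $\phi$ and $\{x_n\}$ are as in Theorem~1. The $x_n$ are then distinct, so they are finite for large $n$. We write $\phi^{-j}(\alpha)$ for the set of preimages of $\alpha$ under $\phi^{(j)}$, and $|\cdot|_p$ for the $p$-adic absolute value on $\Q$.

A \emph{form} is a homogeneous polynomial in $\Z[X,Y]$, and we regard its zeros as points of $\PP$. Write each $x\in\PP(\Q)$ in lowest terms as $u/v$, with $\infty=1/0$, and abbreviate $A(u,v)$ to $A(x)$ when $A$ is a form. The congruence $u/v\equiv u'/v'\pmod p$ means that $p\mid uv'-u'v$. Thus $x\equiv0$ says that $p$ divides the numerator of $x$, and $x\equiv\infty$ says that $p$ divides the denominator. Also,
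\begin{equation}\label{cong}
\text{if $p$ divides the numerator of $x-x'$, then } x\equiv x'\pmod p .
\end{equation}

If two forms $A,B$ have no common zero, then $\gcd(A(x),B(x))$ divides a fixed nonzero integer, their resultant, for every $x\in\PP(\Q)$. Any $\rho\in\Q(t)$ is a quotient $F/G$ of forms of equal degree with no common zero, and the notation $\rho=F/G$ will always mean this. Consequently
\begin{equation}\label{lift}
\rho(x)=u'/v'\text{ in lowest terms}\quad\Longrightarrow\quad \bigl(F(x),G(x)\bigr)=(ku',kv'),
\end{equation}
where $k$ divides a nonzero integer depending only on $F$ and $G$. In particular $\rho$ induces a self-map of $\PP(\mathbb F_p)$ for all but finitely many $p$.

For an algebraic number $\alpha$, let $A_\alpha$ be its homogenized minimal polynomial, with coprime integer coefficients. We count $\infty$ as algebraic and put $A_\infty=Y$. The following standard lemma says that, modulo a prime factor of $A_\alpha(x)$, the point $x$ behaves like $\alpha$.

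\begin{lemma}
Let $\alpha\in\PP$ be algebraic and let $\rho,\tau\in\Q(t)$. For all primes $p$ outside a finite set, and all $x\in\PP(\Q)$ with $p\mid A_\alpha(x)$,
\[
\rho(x)\equiv\tau(x)\pmod p\quad\Longleftrightarrow\quad\rho(\alpha)=\tau(\alpha).
\]
\end{lemma}

\begin{proof}
Write $\rho=F/G$ and $\tau=F^*/G^*$, and put $B=FG^*-F^*G$. By \eqref{lift}, for $p$ outside a finite set the congruence is equivalent to $p\mid B(x)$. If $\rho(\alpha)=\tau(\alpha)$, then $B$ vanishes at $\alpha$, so $A_\alpha$ divides $B$ in $\Z[X,Y]$ by Gauss's lemma, and $p\mid B(x)$. Otherwise $B$ has no zero in common with the irreducible form $A_\alpha$, so $p\nmid B(x)$ unless $p$ divides their resultant.
\end{proof}

\section{Points with few preimages}

Suppose that $\beta_1\ne\beta_2$ are totally branched, with preimages $\gamma_1,\gamma_2$. Let $\sigma$ and $\tau$ be M\"obius maps taking $(\beta_1,\beta_2)$ and $(\gamma_1,\gamma_2)$, respectively, to $(0,\infty)$. Then $\sigma\circ\phi\circ\tau^{-1}$ has its only zero at $0$ and its only pole at $\infty$, so that
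\begin{equation}\label{power}
\sigma\circ\phi\circ\tau^{-1}(z)=cz^d\qquad\text{for some }c\ne0.
\end{equation}

\begin{lemma}
At most two points are totally branched. If $\alpha\in\PP$ is not periodic, then $\phi^{-4}(\alpha)$ has at least four elements.
\end{lemma}

\begin{proof}
Under the map in \eqref{power}, every point other than $0$ and $\infty$ has $d$ preimages. This gives the first claim. The sets $E_j=\phi^{-j}(\alpha)$ are pairwise disjoint, because a point common to $E_i$ and $E_j$ with $i<j$ would give $\phi^{(j-i)}(\alpha)=\alpha$. Hence at least two of $E_0,E_1,E_2,E_3$ contain no totally branched point. For these $|E_{j+1}|\ge2|E_j|$, and for the others $|E_{j+1}|\ge|E_j|$. Therefore $|E_4|\ge4$.
\end{proof}

\section{Entering a cycle modulo a prime}

Our one Diophantine tool is due to Mahler \cite{Ma}; see also \cite[Thm.~5.3.2]{BG}.

\begin{TM}
Let $H\in\Z[X,Y]$ be a nonzero form with at least three distinct zeros in $\PP$, and let $S$ be a finite set of primes. For all but finitely many pairs of coprime integers $u,v$, the integer $H(u,v)$ is divisible by a prime outside $S$.
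\end{TM}

\begin{proof}[Proof of Proposition 1]
The only periodic preimage of $\beta$ is its predecessor in its cycle. So $\beta$ has a non-periodic preimage $\alpha$. Both points are algebraic, and we put $A=A_\alpha$. Write $\phi^{(4)}=F/G$. The nonzero form $H=A(F,G)$ vanishes on $\phi^{-4}(\alpha)$, and so has at least four zeros by Lemma~2. By \eqref{lift},
\[
H(x_{n-5})=k_n^{\deg A}A(x_{n-1}),
\]
where $k_n$ divides a fixed integer $R\ne0$.

Let $S$ be the finite set made up of the prime factors of $R$, the primes $p$ for which $\phi$ does not induce a self-map of $\PP(\mathbb F_p)$, and the primes excluded by Lemma~1 for $\alpha$ and the pairs $\phi^{(i)},\phi^{(j)}$ with $0\le i<j\le q+1$. Since the $x_n$ are distinct, the Thue--Mahler theorem provides, for each large $n$, a prime $p_n\notin S$ dividing $H(x_{n-5})$. This prime divides $A(x_{n-1})$.

The only equality among $\alpha,\phi(\alpha),\dots,\phi^{(q+1)}(\alpha)$ is $\phi(\alpha)=\phi^{(q+1)}(\alpha)$. By Lemma~1, the only congruence modulo $p_n$ among $x_{n-1},x_n,\dots,x_{n+q}$ is therefore $x_n\equiv x_{n+q}$. In other words, the orbit modulo $p_n$ enters a cycle exactly at step $n$, and that cycle has length $q$. This is (a), and it shows that the $p_n$ are distinct. In particular they eventually avoid any given finite set, so (b) follows from Lemma~1 applied to the functions $\rho\circ\phi$ and $0$, with $x=x_{n-1}$.
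\end{proof}

\section{The zeros of $\phi^{(\Delta)}(t)-t$}

Fix $\Delta\ge1$ and let $\delta(t)=\phi^{(\Delta)}(t)-t$. Every zero of $\delta$ in $\PP$ is a fixed point of $\phi^{(\Delta)}$. This includes $\infty$, since if $\delta(\infty)=0$ then $\phi^{(\Delta)}(t)=t+\delta(t)$ has a simple pole there.

\begin{lemma}
If every zero of $\delta$ in $\PP$ is totally branched, then $\Delta=1$ and $\phi\in\cF_1$.
\end{lemma}

\begin{proof}
Let $\beta$ be a zero of $\delta$. Its only preimage, $\phi^{(\Delta-1)}(\beta)$, is a critical point of $\phi$, so $\beta$ is a critical point of $\phi^{(\Delta)}$. A simple pole is not critical, so $\beta\ne\infty$, and then $\delta'(\beta)=-1$. Thus the zeros of $\delta$ are finite and simple, and by Lemma~2 there are at most two of them. Hence
\[
d^\Delta=\deg\bigl(t+\delta(t)\bigr)\le1+\deg\delta\le3 .
\]
So $\Delta=1$, the degree of $\delta$ is $1$ or $2$, and each zero of $\delta$ is its own only preimage.

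If $\deg\delta=1$, conjugate by a translation to put the zero at $0$. As $\delta'(0)=-1$, we have $\delta(t)=-t/(ct+1)$ for some $c$. Then $\phi(t)=ct^2/(ct+1)$, so $c\ne0$, and the change of variable $t\mapsto ct$ gives $t^2/(t+1)$.

If $\deg\delta=2$, conjugate by an affine map to put the zeros at $-1$ and $0$. By \eqref{power}, in the coordinate $z=1+1/t$ the map is $z\mapsto cz^d$. This has $d-1$ distinct fixed points besides $0$ and $\infty$, namely the roots of $cz^{d-1}=1$. But the only further point that $\phi$ can fix is $t=\infty$, that is, $z=1$. So $d=2$ and $c=1$, which says that $\phi(t)=t^2/(2t+1)$.
\end{proof}

\section{Prime factors of differences, Part I}

\begin{proof}[Proof of Theorem 1]
(i) By Lemma~3, $\delta$ has a zero $\beta$ that is not totally branched. It is periodic, so Proposition~1 applies. For large $n$, the prime $p_n$ divides the numerator of $\delta(x_n)=x_{n+\Delta}-x_n$, by (b). By (a) and \eqref{cong}, it divides the numerator of no $x_{N+D}-x_N$ with $N<n$ and $D\ge1$. So it is primitive, and when $\Delta=1$ it is doubly primitive.

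(ii) If $\phi\in\cF_1$, then $\infty$ is fixed and also has a finite preimage. Apply Proposition~1 with $\beta=\infty$ and $\rho(t)=1/t$. For large $n$ we get $x_n\equiv\infty\pmod{p_n}$, and then (a) shows that $p_n$ divides the denominator of $x_m$ exactly when $m\ge n$.

For the numerators, put $y_n=\lambda x_n+\mu$, so that $y_{n+1}=\psi(y_n)$, and let $z_n=1+1/y_n$. If $\psi(t)=t^2/(t+1)$, then $w_n=z_n$ and $c=-1/\lambda$ satisfy
\[
x_{n+1}-x_n=c/w_n,\qquad w_{n+1}=w_n^2-w_n+1 .
\]
Here $c$ is the value of $\phi(t)-t$ at $\infty$, so $c$ and the $w_n$ are rational. If $\psi(t)=t^2/(2t+1)$, then $z_{n+1}=z_n^2$, and $w_n=(z_n-1/z_n)^2$ and $c=1/\lambda^2$ satisfy
\[
(x_{n+1}-x_n)^2=c/w_n,\qquad w_{n+1}=w_n(w_n+4).
\]
Here $w_n+4=w_{n+1}/w_n$ is rational by the first equation, so again $c$ and the $w_n$ are rational.

In both cases, $p$ divides the numerator of $x_{n+1}-x_n$ if and only if $|w_n|_p>|c|_p$. If $|w_0|_p>1$, then $|w_n|_p=|w_0|_p^{2^n}\to\infty$. If $|w_0|_p\le1$, then $|w_n|_p\le1$ for all $n$. Moreover $|w_n|_p$ is then eventually $1$ in the first case, since $0\mapsto1\mapsto1$ modulo $p$, and is non-increasing in the second. So for each $p$ the inequality either holds for all large $n$ or fails for all large $n$. It can ever hold only for the finitely many $p$ with $|w_0|_p>1$ or $|c|_p<1$, and hence the set of prime factors is eventually constant. When $\lambda=\pm1$ we have $|c|_p=1$, and for every $n$ the inequality is equivalent to $|w_0|_p>1$.
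\end{proof}

\begin{remark}
For every $\phi$ and $\Delta$, the proof applied Proposition~1 to a point whose period divides $\Delta$. So (a) also gives \cite[Thm.~$1'$]{FG}: for all large $n$ there is a prime modulo which $n$ is the least index with $x_{n+\Delta}\equiv x_n$.
\end{remark}

\section{Baker's Theorem and the choice of a cycle}

\begin{Baker}[{\cite[Thm.~3]{Ba}}]
If a map in $\C(t)$ of degree $d\ge2$ has no point of exact period $\Delta\ge2$ in $\PP$, then $(\Delta,d)$ is one of $(2,2)$, $(2,3)$, $(2,4)$, $(3,2)$.
\end{Baker}

The following consequence is essentially \cite[Lem.~4.24]{GNT}.

\begin{lemma}
If $\Delta\ge2$ and $\phi\notin\cF_\Delta$, then some point of exact period $\Delta$ is not totally branched.
\end{lemma}

\begin{proof}
By Baker's Theorem and the definition of $\cF_\Delta$, there is a cycle of length $\Delta$. Suppose that all of its points are totally branched. Then $\Delta=2$ by Lemma~2. Taking $\tau=1/\sigma$ in \eqref{power} and rescaling, we see that $\phi$ is conjugate to $z\mapsto z^{-d}$, where $d\ge3$ because $\phi\notin\cF_2$. As $d^2-1>d+1$, a primitive $(d^2-1)$th root of unity has exact period $2$ under this map, and it has $d$ preimages.
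\end{proof}

\section{Prime factors of differences, Part II}

The point supplied by Lemma~4 may be $\infty$, where $\delta$ need not vanish. There is no need to list the maps for which this choice is forced. For all of them $\infty$ is a critical point, and so the power of a prime in the denominator grows on each trip around the cycle. (The same growth is used in the proof of \cite[Thm.~7]{IS}, and for two particular families in \cite[\S9]{FG}.)

\begin{proof}[Proof of Theorem 2]
It suffices to fix $\Delta$ with $\phi\notin\cF_\Delta$ and to treat all large $n$. The case $\Delta=1$ was done in \S6, so let $\Delta\ge2$. By Lemma~4 there is a cycle $C$ of length $\Delta$ with a point $\beta$ that is not totally branched. Choose $\beta\in C$ to be finite if possible, and take the primes $p_n$ of Proposition~1. By (a) and \eqref{cong},
\begin{equation}\label{only}
\text{if $p_n$ divides the numerator of $x_{N+D}-x_N$, then $N\ge n$ and $\Delta\mid D$.}
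\end{equation}
If $\beta$ is finite, then $\delta(\beta)=0$. So (b) and \eqref{only} show that $p_n$ is a doubly primitive prime factor of the numerator of $x_{n+\Delta}-x_n$ for all large $n$.

Otherwise $\beta=\infty$, and $\phi(\infty)$ is a finite, totally branched point of $C$. Both $\delta\circ\phi$ and $1/t$ vanish at $\infty$. So for large $n$, by (b), the prime $p=p_n$ divides the numerator of $x_{n+1+\Delta}-x_{n+1}$, and $|x_n|_p>1$. We claim that $p$ is doubly primitive for the pair $(\Delta,n+1)$. By \eqref{only}, we need only show that $p$ does not divide the numerator of $x_{n+D}-x_n$ when $D$ is a positive multiple of $\Delta$.

As $\phi(\infty)$ is totally branched, $\infty$ is a critical point of $\phi$, and hence a critical fixed point of $\phi^{(\Delta)}$. Thus $\phi^{(\Delta)}(t)=f(t)/g(t)$ with $f,g\in\Z[t]$ and $e=\deg f-\deg g\ge2$. For large $n$, the prime $p$ divides neither leading coefficient, and so $|\phi^{(\Delta)}(x)|_p=|x|_p^e$ whenever $|x|_p>1$. Therefore $|x_{n+D}|_p>|x_n|_p>1$, which gives $|x_{n+D}-x_n|_p>1$, as required.
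\end{proof}

\begin{remark}
Are the pairs left out of Theorem~2 true exceptions for all large $n$? For $\Delta=1$ they are, by Theorem~1(ii). Now let $\phi\in\cF_\Delta$ with $\Delta=2$ or $3$, and put $\delta_1(t)=\phi(t)-t$. The answer is again yes, provided that we do not have $\delta(\infty)=0\ne\delta_1(\infty)$.

To see this, ignore finitely many primes. A prime $p$ dividing the numerator of $\delta(x_n)$ then divides $A_\beta(x_n)$ for some zero $\beta$ of $\delta$. If $\phi$ fixes $\beta$, then $\delta_1(\beta)=0$, so $p$ divides the numerator of $x_{n+1}-x_n$ by Lemma~1 and is not doubly primitive. If not, then $\beta$ lies in the unique $2$-cycle of a conjugate of $1/t^2$. In that case $\beta$, and likewise each Galois conjugate of $\beta$, is its own only preimage under $\phi^{(2)}=F/G$. Hence $A_\beta(F,G)=bA_\beta^4$ for an integer $b\ne0$, so $A_\beta(x_{m+2})$ divides $bA_\beta(x_m)^4$ for every $m$, and $p$ divides the nonzero integer $bA_\beta(x_0)A_\beta(x_1)$. So only finitely many primes are doubly primitive for this $\Delta$, each for at most one $n$.
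\end{remark}

\begin{remark}
The proviso in Remark~2 is needed, and should be added to \cite[Cor.~2]{FG}. For $\phi(t)=1/t-t$ we have
\[
\phi(t)-t=\frac{1-2t^2}{t},\qquad \phi^{(2)}(t)-t=\frac{2t^2-1}{t(1-t^2)},
\]
so there is no point of exact period $2$, and $\phi\in\cF_2$. Yet the second function vanishes at the fixed point $\beta=\infty$, whose preimages are $0$ and $\infty$. For large $n$, the prime $p_n$ of Proposition~1 is odd and divides the numerator of $x_{n+2}-x_n$. For every $N\ge n$ it divides the denominator of $x_N$, and hence that of $x_{N+1}-x_N=1/x_N-2x_N$. Together with (a), this shows that it is doubly primitive.
\end{remark}

\end{document}
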